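\documentclass[a4paper,reqno,10pt]{amsart}

\usepackage{a4wide,amssymb,amsmath,amsthm,enumitem,tikz-cd,hyperref}
\setlist[enumerate,1]{label={\upshape(\arabic*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremi}{Theorem}
\renewcommand{\thetheoremi}{\Alph{theoremi}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\II}{\mathbf{I}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\coker}{Coker}
\DeclareMathOperator{\md}{\mathsf{mod}}
\DeclareMathOperator{\Sub}{\mathsf{Sub}}
\DeclareMathOperator{\Fac}{\mathsf{Fac}}
\DeclareMathOperator{\add}{\mathsf{add}}
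\newcommand{\sst}[1]{\substack{#1}}
\numberwithin{equation}{section}

\begin{document}
\title{Twin rigid modules via universal extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Enomoto and Sakai showed that functorially finite subcategories closed under images and extensions correspond bijectively to basic twin rigid modules over any hereditary artin algebra. We give a short, self-contained proof of their theorem. One construction, the universal extension by a rigid module, produces the approximations, identifies the $\Ext$-projectives, and gives an explicit $\Ext$-progenerator. No theorem on tilting modules, torsion pairs or functorially finite subcategories is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Lambda$ be a hereditary artin algebra. A subcategory of $\md\Lambda$ is called \emph{IE-closed} when it is closed under images and extensions. Torsion classes, torsion-free classes and wide subcategories all have this property. Our purpose is to simplify the proof of the classification of functorially finite IE-closed subcategories due to Enomoto--Sakai \cite{ES}, which is stated in terms of the following pairs of modules.

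\begin{definition}[{\cite[Definition 1.1]{ES}}]
Let $P,I,X\in\md\Lambda$. By a \emph{$P$-resolution} and an \emph{$I$-coresolution} of $X$ we mean, respectively, exact sequences
\[
0\to P_1\to P_0\to X\to 0
\qquad\text{and}\qquad
0\to X\to I^0\to I^1\to 0
\]
with $P_0,P_1\in\add P$ and $I^0,I^1\in\add I$. The pair $(P,I)$ is a \emph{twin rigid module} when each of $P$ and $I$ is rigid, $I$ has a $P$-resolution, and $P$ has an $I$-coresolution.
\end{definition}

Given a subcategory $\CC$, write $\PP(\CC)$ for the direct sum of its indecomposable $\Ext$-projectives, one from each isomorphism class, and define $\II(\CC)$ likewise from the $\Ext$-injectives. That these sums are finite is part of the theorem.

\begin{theoremi}[= Theorem \ref{thm:main}]\label{thm:a}
For every hereditary artin algebra $\Lambda$, the maps
\[
\CC\mapsto(\PP(\CC),\II(\CC))\qquad\text{and}\qquad (P,I)\mapsto\Fac P\cap\Sub I
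\]
are mutually inverse bijections between
\begin{enumerate}
\item functorially finite IE-closed subcategories of $\md\Lambda$, and
\item basic twin rigid $\Lambda$-modules, up to isomorphism.
\end{enumerate}
\end{theoremi}

This is \cite[Theorem 2.14]{ES}. The proof there is assembled, through \cite[Lemmas 2.6, 2.9 and 2.11]{ES}, from the following earlier results.
\begin{enumerate}[label=(\alph*)]
\item For subcategories closed under images, covariant finiteness is equivalent to the existence of a finite cover \cite[Theorem 4.5]{AS}.
\item A covariantly finite extension-closed subcategory has enough $\Ext$-projectives (the dual of \cite[Proposition 1.1]{Moh}).
\item A basic rigid module has no more indecomposable summands than there are simple modules. This bounds the number of $\Ext$-projectives \cite[Proposition 3.1]{Eno}, and it rests on completing to a tilting module and counting the summands of tilting modules.
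\item For $P$ rigid, $\Fac P$ is a functorially finite torsion class, and the intersection of such a class with a torsion-free class has an $\Ext$-progenerator \cite[Proposition 5]{Kal}.
\item For $P$ rigid, $\Fac P\cap\Sub P=\add P$ \cite[Lemma 3.2]{Eno}.
\end{enumerate}
Later work has carried the theorem to other settings. Hafezi--Nasr-Isfahani--Wei \cite{HNW} prove a version for the morphism category of projective modules, using an analogue of (e). Gao--Liu--Liu \cite{GLL} obtain a classification over finite-dimensional algebras from $\tau$-tilting theory. They appeal to \cite[Theorem 2.14]{ES} itself to identify their pairs with twin rigid modules.

Our proof dispenses with all of (a)--(e). It is based on one observation (Proposition \ref{prop:key}): if $\CC=\Fac P\cap\Sub N$ is IE-closed and contains $P$ and $N$, with $P$ rigid, then a universal extension gives every module a left $\CC$-approximation \emph{whose target is an extension of $N^m$ by $P^n$}. Thus $\CC$ is covariantly finite, and each of its objects is a direct summand of such an extension. As soon as the single module $N$ has a $P$-resolution, this forces every $\Ext$-projective into $\add P$, so there is nothing to count. The observation gives both directions of Theorem \ref{thm:a}. For a twin rigid module the resolution of $N=I$ is part of the data, and for a given subcategory it is one more universal extension.

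The tools are classical, and we prove what we use. Universal extensions are familiar from Bongartz \cite{Bon}. Obtaining an approximation from them by a pullback is in the spirit of Salce's lemma \cite{Sal} and of the Gentle--Todorov theorem on extensions of covariantly finite subcategories \cite{GT} (see also \cite{Chen}). Lemma \ref{lem:cover} is an elementary fact about the approximation of $\Lambda$ which goes back to Auslander--Smal{\o} \cite{AS}. From \cite[Propositions 2.12 and 2.13]{ES} we keep the idea of lifting a map from an $\Ext$-projective along a $P$-resolution, and the final check that $\CC=\Fac\PP(\CC)\cap\Sub\II(\CC)$.

\medskip
\noindent
{\bf Organization.}
Section \ref{sec:ie} contains the whole proof of Theorem \ref{thm:a}. Section \ref{sec:ex} records two by-products and illustrates the construction of $\PP(\CC)$ in type $A_3$.

\medskip
\noindent
{\bf Conventions and notation.}
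We fix a hereditary artin algebra $\Lambda$ over a commutative artinian ring $R$. Modules are finitely generated right $\Lambda$-modules, and $\md\Lambda$ is their category. All $\Hom$ and $\Ext^1$ groups are therefore finitely generated over $R$. Subcategories are understood to be full, additive and isomorphism-closed. For a module $M$:
\begin{itemize}
\item $\add M$, $\Fac M$ and $\Sub M$ consist of the direct summands, the quotients and the submodules, respectively, of the modules $M^n$ with $n\geq0$.
\item $M$ is \emph{rigid} when $\Ext^1_\Lambda(M,M)=0$, and \emph{basic} when no indecomposable summand occurs in it twice.
\end{itemize}
For pairs of modules, ``basic'' and ``isomorphic'' are meant componentwise.

\section{IE-closed subcategories and universal extensions}\label{sec:ie}

This section proves Theorem \ref{thm:a}. We first fix the terminology.

\begin{definition}
Consider a subcategory $\CC\subseteq\md\Lambda$.
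\begin{enumerate}
\item $\CC$ is \emph{IE-closed} when it contains the image of each map between two of its objects, and the middle term of each short exact sequence with end terms in $\CC$.
\item A \emph{left $\CC$-approximation} of a module $X$ is a map $X\to C$ with $C\in\CC$ through which all maps from $X$ to objects of $\CC$ factor. When every module has one, $\CC$ is \emph{covariantly finite}. When the dual condition holds too, $\CC$ is \emph{functorially finite}.
\item An object $X\in\CC$ is \emph{$\Ext$-projective} when $\Ext^1_\Lambda(X,\CC)=0$, and \emph{$\Ext$-injective} when $\Ext^1_\Lambda(\CC,X)=0$.
\item $P$ is an \emph{$\Ext$-progenerator} of $\CC$ when $\add P$ is the class of $\Ext$-projectives and each object of $\CC$ is a quotient of an object of $\add P$ by a submodule in $\CC$. The dual notion is that of an \emph{$\Ext$-injective cogenerator}.
\end{enumerate}
\end{definition}

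A direct summand is the image of an idempotent, so IE-closed subcategories are closed under direct summands. Also, $\Lambda^{\mathrm{op}}$ is again hereditary, so the duality between $\md\Lambda$ and $\md\Lambda^{\mathrm{op}}$ lets us use the dual of each statement below.

\subsection{Rigid modules and covers}

Since $\Ext^2_\Lambda$ vanishes, the functor $\Ext^1_\Lambda(X,-)$ preserves surjections. Hence for all modules $X$ and $P$,
\begin{equation}\label{eq:her}
\Ext^1_\Lambda(X,P)=0\quad\Longrightarrow\quad\Ext^1_\Lambda(X,\Fac P)=0.
\end{equation}
Heredity enters the proof only through \eqref{eq:her} and its dual.

\begin{lemma}\label{lem:rigid}
Let $P$ be a rigid module.
\begin{enumerate}
\item $\Fac P$ is closed under extensions.
\item Every module $Z$ admits an exact sequence $0\to P^n\to E\to Z\to0$ with $\Ext^1_\Lambda(E,\Fac P)=0$. We call it a \emph{universal extension} of $Z$ by $P$.
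\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $0\to A\to B\to C\to0$ be exact, with surjections $P^a\to A$ and $P^c\to C$. The second one lifts to $B$ by \eqref{eq:her}, and we get a surjection $P^{a+c}\to B$.

(2) Choose generators $\xi_1,\dots,\xi_n$ of the $R$-module $\Ext^1_\Lambda(Z,P)$, and take the extension with class $(\xi_1,\dots,\xi_n)\in\Ext^1_\Lambda(Z,P^n)$. In the exact sequence
\[
\Hom_\Lambda(P^n,P)\to\Ext^1_\Lambda(Z,P)\to\Ext^1_\Lambda(E,P)\to\Ext^1_\Lambda(P^n,P)=0,
\]
the first map sends the $i$-th projection to $\xi_i$, so it is surjective. Thus $\Ext^1_\Lambda(E,P)=0$, and \eqref{eq:her} applies.
\end{proof}

The next lemma finds a suitable rigid module inside a given subcategory.

\begin{lemma}\label{lem:cover}
A covariantly finite IE-closed subcategory $\CC$ has an $\Ext$-projective object $M$ with $\CC\subseteq\Fac M$.
\end{lemma}
\begin{proof}
Choose a left $\CC$-approximation $f\colon\Lambda\to M$ with $M$ of least length. For $C\in\CC$, a surjection $\Lambda^n\to C$ factors through $M^n$, so $\CC\subseteq\Fac M$.

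Let $0\to C\to B\xrightarrow{p}M\to0$ be exact with $C\in\CC$, so that $B\in\CC$. As $\Lambda$ is projective, $f$ lifts to $B$, and the lift factors through $f$. Hence $f=psf$ for some $s\colon M\to B$. Then $f$ takes values in $\im(ps)\in\CC$, and $\Lambda\to\im(ps)$ is again a left $\CC$-approximation. By the choice of $M$, the endomorphism $ps$ is surjective, hence invertible. So $p$ splits.
\end{proof}

\subsection{The classification}

Both directions of the bijection will come from the following proposition.

\begin{proposition}\label{prop:key}
Let $\CC$ be an IE-closed subcategory. Suppose that $P,N\in\CC$, that $P$ is rigid, and that $\CC\subseteq\Fac P\cap\Sub N$.
\begin{enumerate}
\item Every module $X$ has a left $\CC$-approximation $f\colon X\to C$ whose target fits into an exact sequence $0\to P^n\to C\to N^m\to0$.
\item If $N$ has a $P$-resolution, then the $\Ext$-projectives of $\CC$ are exactly the objects of $\add P$, and every object of $\CC$ has a $P$-resolution. In particular, $P$ is an $\Ext$-progenerator of $\CC$.
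\end{enumerate}
\end{proposition}
\begin{proof}
(1) Let $u\colon X\to N^m$ be a map whose components generate $\Hom_\Lambda(X,N)$ over $R$. Pulling back a universal extension of $\coker u$ by $P$ along $N^m\to\coker u$ gives a commutative diagram with short exact rows, whose last two nonzero columns are also short exact:
\[
\begin{tikzcd}[row sep=1.4em]
 & & P^n \rar[equal] \dar[hook] & P^n \dar[hook] \\
0 \rar & \im u \rar \dar[equal] & C \rar \dar[two heads] & E \rar \dar[two heads] & 0 \\
0 \rar & \im u \rar & N^m \rar & \coker u \rar & 0.
\end{tikzcd}
\]
The middle column shows that $C\in\CC$. Let $f$ be the composite $X\to\im u\to C$. Any map $X\to C'$ with $C'\in\CC$ vanishes on $\Ker u$, because $C'\in\Sub N$. The induced map $\im u\to C'$ extends to $C$, because $C'\in\Fac P$ gives $\Ext^1_\Lambda(E,C')=0$. Thus $f$ is a left $\CC$-approximation.

(2) Objects of $\add P$ are $\Ext$-projective by \eqref{eq:her}. Conversely, let $X\in\CC$ be $\Ext$-projective, and take $f\colon X\to C$ as in (1). The identity of $X$ factors through $f$, so $f$ is a split monomorphism. Let $0\to P_1\to P_0\to N\to0$ be a $P$-resolution. The pullback $B$ of $C\to N^m\leftarrow P_0^m$ lies in two exact sequences
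\[
0\to P^n\to B\to P_0^m\to0
\qquad\text{and}\qquad
0\to P_1^m\to B\to C\to0.
\]
The first splits as $P$ is rigid, so $B\in\add P$. By the second and $\Ext^1_\Lambda(X,P_1)=0$, the map $f$ lifts to $B$. The lift is still a split monomorphism, whence $X\in\add P$.

Finally, let $0\to P^r\to E'\to Z\to0$ be a universal extension of an object $Z\in\CC$. Then $E'$ lies in $\CC$ and is $\Ext$-projective, so $E'\in\add P$. This sequence is therefore a $P$-resolution of $Z$.
\end{proof}

\begin{theorem}[{\cite[Theorem 2.14]{ES}}]\label{thm:main}
The maps $\CC\mapsto(\PP(\CC),\II(\CC))$ and $(P,I)\mapsto\Fac P\cap\Sub I$ are mutually inverse bijections between
\begin{enumerate}
\item functorially finite IE-closed subcategories of $\md\Lambda$, and
\item basic twin rigid $\Lambda$-modules, up to isomorphism.
\end{enumerate}
Moreover, for $\CC$ in {\upshape(1)}, $\PP(\CC)$ is an $\Ext$-progenerator and $\II(\CC)$ is an $\Ext$-injective cogenerator.
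\end{theorem}
\begin{proof}
Let $(P,I)$ be a basic twin rigid module, and put $\CC=\Fac P\cap\Sub I$. An image is a quotient of the source and a submodule of the target, so $\CC$ is closed under images. It is closed under extensions by Lemma \ref{lem:rigid} (1) and its dual. The coresolution of $P$ and the resolution of $I$ show that $P,I\in\CC$. Now Proposition \ref{prop:key} with $N=I$, together with its dual, shows that $\CC$ is functorially finite and that $\PP(\CC)\cong P$ and $\II(\CC)\cong I$.

Conversely, let $\CC$ be functorially finite and IE-closed. Lemma \ref{lem:cover} and its dual give $M,N\in\CC$ such that $M$ is $\Ext$-projective, hence rigid, and $\CC\subseteq\Fac M\cap\Sub N$. Take a universal extension
\begin{equation}\label{eq:univ}
0\to M^n\to E\to N\to0,
\end{equation}
and put $P=M\oplus E$. Then $P$ lies in $\CC$ and is $\Ext$-projective, hence rigid. Moreover $\CC\subseteq\Fac P\cap\Sub N$, and \eqref{eq:univ} is a $P$-resolution of $N$. By Proposition \ref{prop:key} (2), $\PP(\CC)$ is the basic module with $\add\PP(\CC)=\add P$, it is an $\Ext$-progenerator, and every object of $\CC$ has a $\PP(\CC)$-resolution. Dually, $\II(\CC)$ is a basic $\Ext$-injective cogenerator, and every object of $\CC$ has an $\II(\CC)$-coresolution.

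In particular, $(\PP(\CC),\II(\CC))$ is a basic twin rigid module, and $\CC\subseteq\Fac\PP(\CC)\cap\Sub\II(\CC)$. Equality holds, since any module in this intersection is the image of a map $\PP(\CC)^a\to\II(\CC)^b$.
\end{proof}

\section{Examples}\label{sec:ex}

We close with two explicit descriptions that can be read off from the proof, followed by a computation.

\begin{remark}
For a twin rigid module $(P,I)$, Proposition \ref{prop:key} (1) shows that $\Fac P\cap\Sub I$ consists of the direct summands of the middle terms of exact sequences $0\to P^n\to C\to I^m\to0$. The same description can be derived from the argument of Happel--Ringel in \cite[Lemma 4.1]{HR}. For $I=P$ all these sequences split, so statement (e) of the introduction comes out as a special case.
\end{remark}

\begin{remark}\label{rem:formula}
Let $\CC$ be IE-closed, and let $M,N\in\CC$ be any modules with $M$ rigid and $\CC\subseteq\Fac M\cap\Sub N$. Then $M$ is $\Ext$-projective by \eqref{eq:her}, and the proof of Theorem \ref{thm:main} gives
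\[
\add\PP(\CC)=\add(M\oplus E),
\]
where $E$ is the middle term of a universal extension of $N$ by $M$. For a partial tilting module $M$, $\CC=\Fac M$ with $M$ faithful, and $N$ an injective cogenerator, this is the dual of Bongartz's construction \cite{Bon}.
\end{remark}

\begin{example}
Let $\Lambda$ be the path algebra of $1\leftarrow2\leftarrow3$ over a field, and denote indecomposable modules by their composition series. Put
\[
M=\sst{2\\1}\oplus\sst{3\\2\\1},\qquad
N=\sst{3\\2\\1}\oplus\sst{3\\2}\oplus\sst{3},\qquad
\CC=\Fac M=\add\Bigl(\sst{2\\1}\oplus\sst{3\\2\\1}\oplus\sst{2}\oplus\sst{3\\2}\oplus\sst{3}\Bigr).
\]
Here $M$ is projective and $N$ is an injective cogenerator, so Remark \ref{rem:formula} applies. The space $\Ext^1_\Lambda(N,M)$ has a basis given by the two sequences
\[
0\to\sst{2\\1}\to\sst{2}\oplus\sst{3\\2\\1}\to\sst{3\\2}\to0
\qquad\text{and}\qquad
0\to\sst{2\\1}\to\sst{3\\2\\1}\to\sst{3}\to0.
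\]
The resulting universal extension $0\to M^2\to E\to N\to0$ is the direct sum of these and a split sequence in $\add\sst{3\\2\\1}$. Hence $\PP(\CC)=M\oplus\sst{2}$. The $\Ext$-projective $\sst{2}$ is a summand of neither $M$ nor $N$, and it is the universal extension that produces it.
\end{example}

\end{document}
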